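# Photon-assisted tunneling via two discrete states at arbitrary coupling and amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the dc current through a periodically driven double quantum dot without expanding in the tunnel coupling or in the driving amplitude. A single formula describes the main peak and all photon satellites, with a proven relative error that depends only on the frequency and the two lead rates. We also prove that the Tien–Gordon sum of shifted static peaks is a lower bound on the current for every drive if and only if the entrance rate does not exceed the exit rate. In that case irradiation always increases the area under the resonance curve.

---

The effect of an oscillating field on a tunneling current is commonly described by the rule of Tien and Gordon [1], which adds up shifted copies of the static characteristic. The rule holds to lowest order in the tunneling amplitude under very general conditions [2], and to all orders for a noninteracting level between wide-band leads [3]. A Coulomb-blockaded double dot with sizable interdot coupling falls in neither class, and its photon satellites have been studied in many experiments [4]. Stoof and Nazarov [5] treated this system in three limits: weak irradiation, weak interdot tunneling, and the vicinity of the first satellite in the rotating-wave approximation. Stafford and Wingreen [6] related the satellites to Rabi oscillations between the dots. Brandes, Aguado, and Platero [7] added a high-frequency resummation and solved the equations numerically. They found that the rotating-wave line shape deteriorates with growing amplitude and that the lowest-order result overestimates the peaks. Floquet master equations [8] allow for strong driving, but their reduction to rate equations fails near quasienergy degeneracies [9], which is where narrow satellites lie. Other analytical work concerns noninteracting double dots under slow [10] or weak [11] driving. To our knowledge, no expression for the current has come with an error bound uniform in coupling and amplitude, and no general result fixes the sign of the deviation from the Tien–Gordon rule.

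In this paper we settle both points for the model of Ref. [5], with a drive of any waveform. We first derive a line shape, Eq. (14), whose error bound holds at every coupling, amplitude, and detuning. We then compare the exact current with the Tien–Gordon sum built from the full static peak, and find a sharp threshold at equal lead rates, Eqs. (19) and (31).

The double dot is either empty, $|0\rangle$, or holds one extra electron in the left or right dot, $|a\rangle$ or $|b\rangle$. With $\hbar=e=1$, the occupied states evolve under

$$
\mathcal H(t)=\tfrac12\epsilon(t)\,\sigma_z+T\big(|a\rangle\langle b|+|b\rangle\langle a|\big),\qquad \sigma_z=|a\rangle\langle a|-|b\rangle\langle b|. \tag{1}
$$

Here $T>0$, and $\epsilon(t)$ is any continuously differentiable function with period $2\pi/\omega$ and mean $\epsilon_0$. Harmonic driving means $\epsilon=\epsilon_0+\tilde\epsilon\cos\omega t$. At large bias, electrons enter from the left at a rate $\Gamma_L>0$ and leave to the right at a rate $\Gamma_R>0$. The model is defined by the equations [5,12]

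$$
\begin{aligned}
\dot\rho_a&=\Gamma_L\rho_0+iT(\rho_{ba}-\rho_{ab}),\\
\dot\rho_b&=-\Gamma_R\rho_b-iT(\rho_{ba}-\rho_{ab}),\\
\dot\rho_{ab}&=[\,i\epsilon(t)-\Gamma_R/2\,]\rho_{ab}+iT(\rho_b-\rho_a),
\end{aligned} \tag{2}
$$

with $\rho_0=1-\rho_a-\rho_b$ and $\rho_{ba}=\rho_{ab}^*$. Without irradiation they give the static peak [5]

$$
I_{\rm stat}(\epsilon_0)=\frac{T^2\Gamma_R}{\beta T^2+\Gamma_R^2/4+\epsilon_0^2},\qquad \beta=2+\frac{\Gamma_R}{\Gamma_L}. \tag{3}
$$

In the derivations we take $\Gamma_R/2$ as the unit of energy and current, and we restore it in the results. We put $\lambda=2\Gamma_L/\Gamma_R$ and $Z=1+1/\lambda=\beta/2$. In terms of $p=\rho_0$, $q=\rho_b$, $\xi=2i\rho_{ab}$, and $w=\rho_a-\rho_b=1-p-2q$, Eqs. (2) become

$$
\dot p=2q-\lambda p,\qquad \dot q=T\,{\rm Re}\,\xi-2q,\qquad (1+D)\xi=2Tw, \tag{4}
$$

where $D=d/dt-i\epsilon(t)$. Equations (2) are of Lindblad form and preserve positivity, so that

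$$
p,q\ge0,\qquad p+q\le1,\qquad |\xi|^2\le4q(1-p-q). \tag{5}
$$

We write $\langle f\rangle$ for the average over a period and $\|f\|^2=\langle|f|^2\rangle$. Since $\frac{d}{dt}(f_1^*f_2)=(Df_1)^*f_2+f_1^*Df_2$, the operator $D$ is anti-Hermitian on periodic functions. We will often use the familiar device of bounding a time average by adding a total derivative [13].

A first application concerns the positive form $E=\frac14[\,|\xi|^2+(p+2q)^2+(3\lambda+1)p^2\,]$. From Eqs. (4),

$$
\dot E=(w+p+2q)\,T\,{\rm Re}\,\xi-\tfrac12|\xi|^2-\tfrac12\dot p^2-\lambda(\lambda+1)p^2. \tag{6}
$$

For the difference of two solutions the factor $w+p+2q$ vanishes. Differences therefore decay exponentially, with constants that depend on $\lambda$ only. Hence there is a unique periodic solution, which attracts all others, and from now on we consider this solution. The dc current is $I=T\langle{\rm Re}\,\xi\rangle=2\langle q\rangle=\lambda\langle p\rangle$, and the average of Eq. (6) gives

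$$
I=\tfrac12\|\xi\|^2+\tfrac12\|\dot p\|^2+\lambda(\lambda+1)\|p\|^2. \tag{7}
$$

The current is positive, since $\xi=p=q=0$ does not solve Eqs. (4). The right-hand side of Eq. (7) is at least $I^2/(2T^2)+ZI^2$, and therefore

$$
0<I\le I_{\rm stat}(0)<\Gamma_R/\beta. \tag{8}
$$

Thus no satellite can exceed the static main peak. (A statement of the same kind is known for a classical flow model [14].) In particular, $\langle w\rangle=1-ZI>0$.

We first determine the line shape. Let $\mathbf s=({\rm Re}\,\xi,{\rm Im}\,\xi,w)$, $\mathbf B=(0,2T,\epsilon)$, and $A=d/dt-\mathbf B\times$. The isolated double dot obeys $A\mathbf s=0$, while Eqs. (4) give

$$
(1+A)\,\mathbf s=[1+(\lambda-1)p]\,\hat{\mathbf z},\qquad \dot p+(\lambda+1)p=1-w. \tag{9}
$$

Eliminating the oscillating part of $p$ turns the first equation into $(1+A+M)\mathbf s=[1+(\lambda-1)\langle p\rangle]\hat{\mathbf z}$. The operator $M$ multiplies the harmonic $n\ne0$ of the $z$ component by

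$$
M_n=\frac{\lambda-1}{\lambda+1+in\omega}
$$

and annihilates everything else. It contains neither $T$ nor $\epsilon(t)$.

As in the memory-function method [15], we split off the mean of $w$. Let $Q$ be the orthogonal projection that subtracts the mean of the $z$ component, and let $A_Q=QAQ$ act on the range of $Q$. We write $\mathbf s=\langle w\rangle(\hat{\mathbf z}+2T\mathbf u)$, so that $Q\mathbf u=\mathbf u$. Because $A\hat{\mathbf z}=-2T\hat{\mathbf x}$, the projected equation is

$$
(1+A_Q+M)\,\mathbf u=\hat{\mathbf x}. \tag{10}
$$

The current is $I=2T^2\langle w\rangle\langle u_x\rangle$, which yields the exact relation

$$
1/I=Z+1/G,\qquad G=2T^2\langle u_x\rangle>0. \tag{11}
$$

Let $G_0$ be the value of $G$ for $M=0$, that is, for $\lambda=1$. The operator $A_Q$ is skew-adjoint, so the equation $(1-A_Q)\mathbf y=\hat{\mathbf x}$ has a periodic solution. Its scalar product with $\mathbf y$ gives $\langle y_x\rangle=\|\mathbf y\|^2$. The scalar product of Eq. (10) with $\mathbf y$ gives $\langle y_x\rangle=\langle u_x\rangle+\langle\mathbf y\cdot M\mathbf u\rangle$. Since $\mathbf y$ does not depend on $\lambda$,

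$$
G_0=2T^2\|\mathbf y\|^2,\qquad G_0-G=2T^2\langle\mathbf y\cdot M\mathbf u\rangle .
$$

The scalar product of Eq. (10) with $\mathbf u$ gives $\langle u_x\rangle\ge\sum_{n\ne0}(1+{\rm Re}\,M_n)|u_{z,n}|^2$, where $u_{z,n}$ are the harmonics of $u_z$. Furthermore,

$$
\frac{|M_n|^2}{1+{\rm Re}\,M_n}=\frac{(\lambda-1)^2}{2\lambda(\lambda+1)+n^2\omega^2}\le\eta^2,\qquad
\eta=\frac{|\Gamma_L-\Gamma_R/2|}{\sqrt{\omega^2+\Gamma_L(2\Gamma_L+\Gamma_R)}}. \tag{12}
$$

Hence $\|M\mathbf u\|^2\le\eta^2\langle u_x\rangle$, and the Schwarz inequality gives $|G-G_0|\le\eta\sqrt{GG_0}$. This says that $2|\sinh[\frac12\ln(G/G_0)]|\le\eta$, and so $|\ln(G/G_0)|\le\eta$.

It remains to find $G_0$. At $\lambda=1$ the damping in Eq. (9) is isotropic. As in the theory of collision broadening [16], $\mathbf s(t)$ is then the undamped solution started from $\hat{\mathbf z}$ at time $t-\tau$, averaged over $\tau$ with weight $e^{-\tau}$. If $S(t,t')$ is the evolution operator of Eq. (1), this gives $\langle w\rangle=1-2P$, where

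$$
P=\frac{\Gamma_R}{2}\int_0^\infty d\tau\,e^{-\Gamma_R\tau/2}\,\big\langle|S_{ba}(t,t-\tau)|^2\big\rangle. \tag{13}
$$

At $\lambda=1$ we have $Z=2$ and $I=P$, so $1/G_0=1/P-2$. Adding the positive number $Z$ to $1/G$ and to $1/G_0$ can only bring their ratio closer to one. We obtain our first result, valid for all values of the parameters:

$$
\boxed{\;e^{-\eta}I_F\le I\le e^{\eta}I_F,\qquad I_F=\frac{\Gamma_R\,P}{2+(\beta-4)P}\;} \tag{14}
$$

The formula is exact for $\Gamma_L=\Gamma_R/2$, and in general $\eta\le|\Gamma_L-\Gamma_R/2|/\omega$. For $\Gamma_L=\Gamma_R=0.2T$ and $\omega=3T$, one of the cases plotted in Ref. [5], the error is below $3.4\%$ at every amplitude and detuning. For equal rates, $\eta<0.29$ at any frequency. Because the bound is relative, it also applies in the valleys between peaks and where tunneling is coherently suppressed.

The quantity $P$ is Shirley's lifetime-averaged transition probability [17], and it requires the solution of the isolated problem over one period only. Let $e^{-iE_\pm t}|\phi_\pm(t)\rangle$ be orthonormal Floquet solutions of Eq. (1), with $\Omega=E_+-E_-$ chosen so that $|\Omega|\le\omega/2$. Write

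$$
d(t)=\langle\phi_+|\sigma_z|\phi_+\rangle=\sum_n d_ne^{in\omega t},\qquad
c(t)=\langle\phi_+|\sigma_z|\phi_-\rangle=\sum_n c_ne^{in\omega t}.
$$

Then $d^2+|c|^2=1$, and $1-2|S_{ba}(t,t')|^2=d(t)d(t')+{\rm Re}[e^{i\Omega(t-t')}c(t)c^*(t')]$. Equation (13) becomes

$$
P=\frac12\sum_n\Big[|d_n|^2\ell(n\omega)+|c_n|^2\ell(\Omega+n\omega)\Big],\qquad \ell(\nu)=\frac{\nu^2}{\nu^2+\Gamma_R^2/4}. \tag{15}
$$

All terms with $n\ne0$ have $|\nu|\ge\omega/2$. Setting $\ell=1$ in these terms raises $P$ by a factor of at most $1+\Gamma_R^2/\omega^2$ and leaves

$$
P_1=\frac12\left[1-d_0^2-\frac{|c_0|^2\,\Gamma_R^2}{\Gamma_R^2+4\Omega^2}\right]. \tag{16}
$$

Since $0<d\ln I_F/d\ln P\le2$ for $P\le\frac12$, we may use $P_1$ in Eq. (14) if we replace $\eta$ by $\eta+2\Gamma_R^2/\omega^2$. When the sidebands are well resolved, the whole line shape is thus fixed by the three numbers $\Omega$, $d_0$, and $|c_0|$.

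For $\Omega\neq0$ the Hellmann–Feynman theorem gives $d_0=\partial\Omega/\partial\epsilon_0$. At the center of an avoided quasienergy crossing with gap $\Delta$ we therefore have $d_0=0$, and all remaining frequencies in Eq. (15) satisfy $|\nu|\ge\Delta$. Thus $2P\ge\ell(\Delta)$, and Eq. (11) gives

$$
\frac{\beta}{\Gamma_R}<\frac1I\le\frac{\beta}{\Gamma_R}+e^{\eta}\,\frac{\Gamma_R}{\Delta^2}. \tag{17}
$$

Every satellite, whatever its photon number, saturates at the same total current $\Gamma_R/\beta$ once $\Delta^2\gg e^\eta\Gamma_R^2$.

The earlier line shapes follow from approximations to the isolated problem. To lowest order in $T$, $I_F$ is the Bessel sum of Ref. [5]. In the rotating-wave approximation, with $\epsilon_r=\sqrt{\omega^2-4T^2}$, $\kappa=\epsilon_r/\omega$, and $\Delta=\tilde\epsilon T/\omega$, one has $\Omega^2=\kappa^2(\epsilon_0-\epsilon_r)^2+\Delta^2$ and $|c_0|=\kappa\Delta/|\Omega|$. Equations (14) and (16) then give the Lorentzian of Ref. [5], with the same height and width, on top of the static background.

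We now turn to the Tien–Gordon rule. Define

$$
\chi_n(t)=\exp\Big[in\omega t+i\int_0^t(\epsilon-\epsilon_0)\,dt'\Big],\qquad \mathcal J_n=\langle\chi_n\rangle .
$$

Then $\sum_n|\mathcal J_n|^2=1$, and $|\mathcal J_n|^2=J_n^2(\tilde\epsilon/\omega)$ for harmonic driving. Applied to the full static peak (3), the rule predicts

$$
I_{\rm TG}=\sum_n|\mathcal J_n|^2\,I_{\rm stat}(\epsilon_0-n\omega). \tag{18}
$$

This is the curve one would construct from a measured static peak. It differs from the lowest-order sum of Refs. [5,7] by the term $\beta T^2$ in the denominators. We will show that, for every $T$ and every nonconstant $\epsilon(t)$,

$$
\boxed{\;I>I_{\rm TG}\quad\text{if}\quad\Gamma_L\le\Gamma_R\;} \tag{19}
$$

and that the inequality fails for every ratio $\Gamma_L/\Gamma_R>1$.

The starting point is a variational form of Eq. (18). For a periodic complex function $F$, let

$$
\mathcal I[F]=2\langle{\rm Re}\,F\rangle-Z\|F\|^2-\frac{\|(1-D)F\|^2}{2T^2}. \tag{20}
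$$

The $\chi_n$ form an orthonormal basis with $D\chi_n=i(n\omega-\epsilon_0)\chi_n$. For $F=\sum_nF_n\chi_n$ the functional equals $\sum_n[2{\rm Re}(F_n\mathcal J_n)-|F_n|^2/I_{\rm stat}(\epsilon_0-n\omega)]$, so its maximum is $I_{\rm TG}$. The maximizer solves $(W^2-D^2)F=2T^2$ with $W^2=1+2ZT^2$:

$$
F(t)=\frac{T^2}{W}\int_{-\infty}^{\infty}dt'\,\exp\Big[-W|t-t'|+i\int_{t'}^t\epsilon\,dt''\Big],\qquad |F|\le\frac{2T^2}{W^2}<1. \tag{21}
$$

For any $F$, put $U=\xi-(1-D)F/T$. By Eqs. (4), ${\rm Re}\langle\xi^*(1-D)F\rangle=2T\langle w\,{\rm Re}F\rangle$. Expanding $\|U\|^2$ and using Eq. (7), we find the identity

$$
I-\mathcal I[F]=\tfrac12\|U\|^2+Z\|F\|^2-2\langle(p+2q){\rm Re}F\rangle+\tfrac12\|\dot p\|^2+\lambda(\lambda+1)\|p\|^2. \tag{22}
$$

With $2q=\dot p+\lambda p$ and $\langle p\dot p\rangle=0$, the squares can be completed in two ways:

$$
I-\mathcal I[F]=\tfrac12\|U\|^2+\frac{\|ZF-p-2q\|^2}{Z}+\frac{1-\lambda}{2(1+\lambda)}\|\dot p\|^2, \tag{23}
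$$

$$
I-\mathcal I[F]=\tfrac12\|U\|^2+\tfrac32\|v\|^2+\langle\dot p\,x\rangle+\Big(\frac1\lambda-\frac12\Big)\|v+\dot p\|^2, \tag{24}
$$

where $v=F-2q$ and $x={\rm Re}\,v$. We take $F$ to be the maximizer. For $\lambda\le1$, Eq. (23) gives $I-I_{\rm TG}\ge\frac12\|U\|^2$ at once.

The range $1<\lambda\le2$, which includes the symmetric device, requires more work. There the only term in Eq. (24) that can be negative is $\langle\dot p\,x\rangle$. To control it we introduce $R=|F|$ and the periodic solution $g$ of

$$
\dot g+\lambda g=\dot R .
$$

The function $R$ is Lipschitz continuous, so derivatives exist almost everywhere and integration by parts is allowed. The function $R-g$ is the response of $d/dt+\lambda$ to the nonnegative source $\lambda R$. The function $h=g-\dot p$ obeys $\dot h+\lambda h=\frac{d}{dt}(R-2q)$, so none of its harmonics is larger in modulus than the corresponding harmonic of $R-2q$. Since $q\ge0$, it follows that

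$$
g\le R<1,\qquad \|h\|\le\|R-2q\|\le\|v\|. \tag{25}
$$

Next consider $C={\rm Re}(\xi^*F)$. From $D\xi=2Tw-\xi$ and $DF=F-T(\xi-U)$ we get

$$
\begin{aligned}
\dot C&=T\Phi,\qquad \Phi=2w\,{\rm Re}F-|\xi|^2+{\rm Re}(\xi^*U),\\
TC&=R^2-R\dot R+T\,{\rm Re}(F^*U).
\end{aligned} \tag{26}
$$

Two integrations by parts give

$$
\langle g\Phi\rangle=-\frac{\langle\dot gC\rangle}{T}=\frac{\langle R\dot R(\dot g+2g)\rangle}{T^2}-\frac{\langle\dot g\,{\rm Re}(F^*U)\rangle}{T}.
$$

Now $\langle Rg\dot g\rangle=-\frac12\langle\dot Rg^2\rangle=-\frac\lambda2\langle g^3\rangle\ge-\frac\lambda2\langle Rg^2\rangle$, by Eq. (25). Inserting $\dot R=\dot g+\lambda g$, we obtain

$$
\langle R\dot R(\dot g+2g)\rangle\ge\langle R\dot g^2\rangle+\lambda\big(1-\tfrac\lambda2\big)\langle Rg^2\rangle\ge\langle R\dot g^2\rangle .
$$

This leads to an inequality from which $T$ has dropped out:

$$
\langle g\Phi\rangle\ge\Big\langle R\Big(\frac{\dot g^2}{T^2}-\frac{|\dot g|\,|U|}{T}\Big)\Big\rangle\ge-\tfrac14\|U\|^2. \tag{27}
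$$

To use it, we express $|\xi|^2$ through the occupations. By Eqs. (4), the quantity $K=4q(1-p-q)-|\xi|^2$ obeys $\dot K+2K=4\lambda pq$. Let

$$
m(t)=2\int_0^\infty e^{-2\tau}p(t-\tau)^2\,d\tau,\qquad Y=p^2-m=\dot m/2,
$$

so that $\dot Y+2Y=2p\dot p$. Substitution shows that the periodic solution is $K=\lambda^2p^2-\lambda(\lambda-1)Y$. Hence $|\xi|^2=4qw+(2q+\lambda p)\dot p+\lambda(\lambda-1)Y$, and

$$
\Phi=2wx-(2q+\lambda p)\dot p-\lambda(\lambda-1)Y+{\rm Re}(\xi^*U). \tag{28}
$$

At a maximum of $p$ we have $\lambda p=2q\le2(1-p)$. Thus $p\le p_*=2/(\lambda+2)$ and $0<\sqrt m\le p_*$. Because $\sqrt m\,Y$ is a total derivative,

$$
\langle\dot pY\rangle=\langle p\dot m\rangle=2\langle(p-\sqrt m)Y\rangle=2\Big\langle\frac{Y^2}{p+\sqrt m}\Big\rangle\ge\frac{\|Y\|^2}{p_*}.
$$

Therefore $\langle gY\rangle\ge\|Y\|^2/p_*-\|h\|\,\|Y\|\ge-p_*\|h\|^2/4$. Since $0<\lambda(\lambda-1)p_*\le1$ in the present range,

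$$
\tfrac12\lambda(\lambda-1)\langle gY\rangle\ge-\tfrac18\|h\|^2. \tag{29}
$$

We can now combine these estimates. We drop the last term of Eq. (24) and subtract the two quantities $\frac12\big(\langle g\Phi\rangle+\frac14\|U\|^2\big)$ and $\frac12\big(\|v\|^2-\|h\|^2\big)$, which are nonnegative by Eqs. (27) and (25). Using Eqs. (28) and (29), together with $\dot p=g-h$ and $|v|^2\ge x^2$, we find

$$
I-I_{\rm TG}\ge\Big\langle\tfrac38|U|^2-\tfrac12g\,{\rm Re}(\xi^*U)+x^2-hx+\tfrac38h^2+(p+2q)gx+\big(q+\tfrac{\lambda}{2}p\big)g(g-h)\Big\rangle .
$$

By Eq. (5), $\frac14|U|^2-\frac12g\,{\rm Re}(\xi^*U)\ge-\frac14g^2|\xi|^2\ge-q(1-p-q)g^2$. After this replacement the remaining terms rearrange identically into

$$
\begin{aligned}
I-I_{\rm TG}\ge{}&\tfrac18\|U\|^2+\big\|x-\tfrac12h+\tfrac12(p+2q)g\big\|^2+\tfrac18\big\|h-2(\lambda-1)pg\big\|^2\\
&+\tfrac14\big\langle pg^2\,[\,2\lambda-p-2(\lambda-1)^2p\,]\big\rangle .
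\end{aligned} \tag{30}
$$

The square bracket is at least one, because $p\le1$ and $(\lambda-1)^2\le\lambda-1$. Thus $I-I_{\rm TG}\ge\frac18\|U\|^2$ for all $\lambda\le2$.

Equality of $I$ and $I_{\rm TG}$ would require $U=0$. The equations for $\xi$ and $F$ imply $(1+D)U=2T(ZF-p-2q)$, so $F=(p+2q)/Z$ would be real. The real part of $U=0$ would then read $\dot q+2q=F-\dot F$. For a harmonic of $p$ with frequency $\nu$ this requires

$$
\tfrac12Z(2+i\nu)(\lambda+i\nu)=(1-i\nu)(\lambda+1+i\nu),
$$

whose real part gives $\nu=0$. Hence $p$ and $F>0$ would be constant, and $(W^2-D^2)F=2T^2$ would force $\epsilon$ to be constant. This completes the proof of Eq. (19).

To see that the condition $\Gamma_L\le\Gamma_R$ cannot be relaxed, we take harmonic driving with fixed $T$, $\omega$, and $\tilde\epsilon\ne0$, and let $\epsilon_0\to\infty$. The function $\zeta=1/(1-i\epsilon)$ is $O(\epsilon_0^{-1})$, and each of its time derivatives is $O(\epsilon_0^{-2})$. Put $q_1=T^2|\zeta|^2$, let $p_1$ be the periodic solution of $\dot p_1=2q_1-\lambda p_1$, and define

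$$
w_1=1-p_1-2q_1,\qquad \xi_1=2T\zeta\Big[w_1-\dot\zeta+\frac{d}{dt}(\zeta\dot\zeta)\Big].
$$

Here $w_1-1=O(\epsilon_0^{-2})$ and $\dot w_1=O(\epsilon_0^{-3})$. These functions satisfy Eqs. (4) up to $O(\epsilon_0^{-4})$. For the second equation this follows from ${\rm Re}\,\zeta=|\zeta|^2$ and ${\rm Re}\,\zeta^2=2|\zeta|^4-|\zeta|^2$. For the third, the residual is $2T\frac{d}{dt}\big[\zeta(w_1-1)+\zeta\frac{d}{dt}(\zeta\dot\zeta)\big]$. The decay established after Eq. (6) is uniform in $\epsilon(t)$, so the exact solution differs from $(p_1,q_1,\xi_1)$ by $O(\epsilon_0^{-4})$.

We insert in Eq. (24) the trial function $F=\zeta^*(T\xi_1+2\dot q_1)$. Both $F-2q_1$ and its derivative are $O(\epsilon_0^{-4})$, and $(1-D)F=T\xi_1-\frac{d}{dt}(F-2q_1)$. Hence $U$ and $v$ are $O(\epsilon_0^{-4})$. On the other hand, $\dot p$ oscillates harmonically with amplitude $4T^2|\tilde\epsilon|\omega/(\epsilon_0^3\sqrt{\lambda^2+\omega^2})$, up to $O(\epsilon_0^{-4})$. Since $I_{\rm TG}\ge\mathcal I[F]$, we obtain

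$$
I-I_{\rm TG}\le-2\Gamma_R\Big(1-\frac{\Gamma_R}{\Gamma_L}\Big)\frac{\omega^2}{\omega^2+\Gamma_L^2}\,\frac{T^4\tilde\epsilon^2}{\epsilon_0^6}+O(\epsilon_0^{-7}). \tag{31}
$$

For $\Gamma_L>\Gamma_R$, every harmonic drive therefore gives $I<I_{\rm TG}$ at sufficiently large detuning.

A weaker bound survives in this case. Adding $(2-Z)\|F\|^2$ to both sides of Eq. (22) turns the right-hand side into

$$
\tfrac12\|U\|^2+\tfrac12\|2F-p-2q\|^2+\tfrac12(\lambda^2-1)\|p\|^2,
$$

which is nonnegative for $\lambda\ge1$. On the left-hand side it replaces $Z$ by $2$ in the functional (20). The current is thus at least the sum (18) with $\beta$ replaced by $4$, and hence $I\ge(\beta/4)I_{\rm TG}$. Together with Eq. (19), this shows that $I>I_{\rm TG}/2$ for all rates.

Equation (19) has a consequence that can be tested without knowing the amplitude or the waveform at the sample. Integrating over $\epsilon_0$ at a fixed nonzero drive gives, for $\Gamma_L\le\Gamma_R$,

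$$
\int I\,d\epsilon_0>\int I_{\rm stat}\,d\epsilon_0=\frac{\pi T^2\Gamma_R}{\sqrt{\beta T^2+\Gamma_R^2/4}}. \tag{32}
$$

In the lowest-order theory, irradiation only redistributes the area of the static peak among the satellites. The exact photoresponse, integrated over the detuning, is strictly positive.

In conclusion, we have obtained the photon-assisted current through a Coulomb-blockaded double dot at arbitrary interdot coupling, amplitude, and waveform. The line shape (14) is exact for $\Gamma_L=\Gamma_R/2$ and is uniformly accurate whenever $|\Gamma_L-\Gamma_R/2|\ll\omega$. At any frequency, the Tien–Gordon sum of static peaks bounds the current from below for all drives precisely when $\Gamma_L\le\Gamma_R$. These results apply to the large-bias equations (2), which contain no phonon relaxation or additional dephasing. Whether the area inequality (32) extends to $\Gamma_L>\Gamma_R$ is left open.

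---

[1] P. K. Tien and J. P. Gordon, Phys. Rev. **129**, 647 (1963).

[2] I. Safi, arXiv:1809.08290.

[3] A.-P. Jauho, N. S. Wingreen, and Y. Meir, Phys. Rev. B **50**, 5528 (1994).

[4] T. H. Oosterkamp *et al.*, Nature **395**, 873 (1998); W. G. van der Wiel *et al.*, Rev. Mod. Phys. **75**, 1 (2003); W. J. M. Naber *et al.*, Phys. Rev. Lett. **96**, 136807 (2006).

[5] T. H. Stoof and Yu. V. Nazarov, Phys. Rev. B **53**, 1050 (1996); arXiv:cond-mat/9506036.

[6] C. A. Stafford and N. S. Wingreen, Phys. Rev. Lett. **76**, 1916 (1996).

[7] T. Brandes, R. Aguado, and G. Platero, Phys. Rev. B **69**, 205326 (2004).

[8] S. Kohler, J. Lehmann, and P. Hänggi, Phys. Rep. **406**, 379 (2005); F. J. Kaiser and S. Kohler, arXiv:0705.4204.

[9] D. W. Hone, R. Ketzmerick, and W. Kohn, Phys. Rev. E **79**, 051129 (2009).

[10] V. Kashcheyevs, arXiv:0809.0900.

[11] M. Umebayashi and M. Eto, arXiv:2606.26622.

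[12] Yu. V. Nazarov, Physica B **189**, 57 (1993); S. A. Gurvitz and Ya. S. Prager, Phys. Rev. B **53**, 15932 (1996).

[13] J. C. Willems, Arch. Ration. Mech. Anal. **45**, 321 (1972); I. Tobasco, D. Goluskin, and C. R. Doering, Phys. Lett. A **382**, 382 (2018).

[14] R. Massas and M. Margaliot, arXiv:2607.25435.

[15] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[16] R. Karplus and J. Schwinger, Phys. Rev. **73**, 1020 (1948).

[17] J. H. Shirley, Phys. Rev. **138**, B979 (1965).
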